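\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{con}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\claim}[2]{\medskip\noindent\textbf{Claim #1.} \emph{#2}\smallskip}

\begin{document}

\title[Arbitrary planes and global rigidity]{Linearly constrained frameworks: arbitrary planes and global rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study bar-joint frameworks in $\R^d$ whose vertices must remain in prescribed affine subspaces. Jackson, Nixon and Tanigawa characterised rigidity when every vertex has at least $\lfloor d/2\rfloor$ generic linear constraints. They asked for an extension to non-generic constraints, and conjectured a characterisation of global rigidity. We give a min-max formula for the number of degrees of freedom whenever the subspaces have dimension at most two, with no assumption on their directions. This answers their question for $d\leq 4$. It was previously answered only for $d=2$, and for $d\geq 5$ it contains the rigidity problem for graphs in $\R^3$. We also prove their conjecture in all dimensions, and show that one constraint at each vertex is enough.
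\end{abstract}

\maketitle

\section{Introduction}

A (bar-joint) framework in $\R^d$ is a simple graph together with a placement of its vertices in $\R^d$. It is \emph{rigid} if it cannot be continuously deformed without changing the length of an edge. For generic placements this is a property of the graph \cite{AR}. The rigid graphs in $\R^2$ were determined by Pollaczek-Geiringer \cite{PG} and Laman \cite{Lam}, and Lov\'asz and Yemini \cite{LY} gave a min-max formula for the number of degrees of freedom. We refer to \cite{JJV} for a recent account of the long-standing problem in $\R^3$.

We will be concerned with frameworks in which vertices are also made to slide in affine subspaces. As in \cite{CGJN,JNT}, a \emph{linearly constrained framework} $(G,p,q)$ in $\R^d$ consists of a looped simple graph $G=(V,E,L)$ and maps $p:V\to\R^d$, $q:L\to\R^d$. A loop $\ell$ at $v$ confines $v$ to the hyperplane through $p_v$ with normal $q_\ell$. Let $T_v$ be the orthogonal complement of the normals at $v$, and put $T=(T_v)_{v\in V}$. An (infinitesimal) \emph{motion} is a map $u:V\to \R^d$ such that
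\begin{equation}\label{eq:motion}
u_v\in T_v \ \ (v\in V),\qquad (p_v-p_w)\cdot(u_v-u_w)=0\ \ (vw\in E).
\end{equation}
The motions form the kernel of the \emph{rigidity matrix} $R(G,p,q)$, which has a row for each edge and each loop. The framework is \emph{infinitesimally rigid} if it has no nonzero motion. It is \emph{generic} if the coordinates of $(p,q)$ are algebraically independent over $\bQ$, and $G$ is \emph{rigid} in $\R^d$ if its generic frameworks are infinitesimally rigid.

Streinu and Theran \cite{ST} characterised the rigid looped graphs in $\R^2$. Cruickshank et al.\ \cite{CGJN} treated higher dimensions under a hypothesis on the number of loops at each vertex. Jackson, Nixon and Tanigawa \cite{JNT} weakened this hypothesis to $\lfloor d/2\rfloor$ loops, and the corresponding rank function was determined in \cite{DGN}. These results require the normals to be generic. This excludes parallel walls, or walls with a common vertical direction, which are the constraints most likely to occur in a real structure. Arbitrary normals were handled for $d=2$ by Katoh and Tanigawa \cite{KT}, see also \cite{EJNSTW}, and frameworks whose vertices all lie on given lines were studied in \cite{CMMNT}. The first of two problems posed in \cite{JNT} is to allow arbitrary normals in higher dimensions.

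We will do this, for every $d$, when each $T_v$ has dimension at most two. Fix any $q$, and let $\K$ be the field generated by its coordinates. We take the coordinates of $p$ to be algebraically independent over $\K$, and write $f(G,T)$ for the dimension of the space of motions. Thus $f(G,T)=0$ if and only if $(G,p,q)$ is infinitesimally rigid for some $p$.

Our formula uses the following terminology. Let $W=(W_v)_{v\in V}$ be a family of linear subspaces of dimension at most two, and put $W(X)=\sum_{v\in X}W_v$. A set $X\subseteq V$ is \emph{flat} if $|X|\geq 2$ and $\dim W(X)\leq 2$. We then let $\rho(X)$ be $0$, $|X|-1$ or $2|X|-3$ according as $\dim W(X)$ is $0$, $1$ or $2$. A graph $Y$ on a subset of $V$, not necessarily a subgraph of $G$, is \emph{special} if $W_v$ is a plane for all $v\in V(Y)$ and either
\begin{itemize}
\item $Y\cong K_5$ and $\dim W(V(Y))=3$, or
\item $Y\cong K_{4,4}$ and $W$ takes one value on one side of the bipartition and a different value on the other.
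\end{itemize}
A \emph{$W$-cover} is a pair $(\X,\Y)$, where $\X$ is a family of flat sets, any two of which share at most one vertex, and $\Y$ is a family of edge-disjoint special graphs. Let $F$ be the set of edges which belong to $E$ or to a member of $\Y$, and are not induced by a member of $\X$. We put
\[
\val(\X,\Y)=|F|+\sum_{X\in\X}\rho(X)-|\Y|.
\]

\begin{thm}\label{thm:main}
Suppose that $d\geq 2$ and that $\dim T_v\leq 2$ for all $v\in V$. Then
\[
f(G,T)=\max\Big\{\sum_{v\in V}\dim W_v-\val(\X,\Y)\Big\},
\]
where the maximum is over all families $W$ in which each $W_v$ is either $\{0\}$ or $T_v\cap T_w$ for some $w\in V$, and all $W$-covers $(\X,\Y)$.
\end{thm}

Since $\lfloor d/2\rfloor=d-2$ for $d=3,4$, this solves the problem of \cite{JNT} in these dimensions. We do not solve it for $d\geq 5$. In that range all the $T_v$ may be equal to one subspace of dimension $\lceil d/2\rceil\geq 3$, so a solution would have to characterise the rigid graphs in $\R^{\lceil d/2\rceil}$.

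For rational $q$, the theorem provides a short certificate of flexibility. A placement with small integer coordinates certifies rigidity, so the problem lies in $\mathrm{NP}\cap\mathrm{coNP}$. The freedom to shrink $T_v$ to $W_v$ is essential. For example, take two disjoint triangles in $\R^3$ with the same plane $P$ at all six vertices, and join these vertices to a seventh vertex $w$ with $T_w\neq P$. There are $14$ unknowns and $12$ edges. Each triangle forces $u_w\in P\cap T_w$, and taking $W_w=P\cap T_w$ with two flat sets shows that $f\geq 13-10=3$.

The second problem in \cite{JNT} concerns global rigidity. We say that $(G,p',q)$ is \emph{equivalent} to $(G,p,q)$ if the two have the same edge lengths and $q_\ell\cdot p'_v=q_\ell\cdot p_v$ for each loop $\ell$ at each vertex $v$. The framework $(G,p,q)$ is \emph{globally rigid} if this forces $p'=p$. A graph is \emph{redundantly rigid} if it is rigid after the deletion of any one edge or loop.

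\begin{con}[\cite{JNT}]\label{con:global}
Let $(G,p,q)$ be a generic framework in $\R^d$ with at least $\lfloor d/2\rfloor$ loops at every vertex. Then it is globally rigid if and only if each component of $G$ is redundantly rigid or is a single vertex with at least $d$ loops.
\end{con}

The case $d=2$ follows from the work of Guler, Jackson and Nixon \cite{GJN}. Theorem~\ref{thm:global} below reduces the global rigidity of \emph{every} generic linearly constrained framework to redundant rigidity and bar-joint global rigidity. It implies the conjecture with $\lfloor d/2\rfloor$ replaced by $1$.

\section{Motions and stresses}\label{sec:prelim}

Throughout Sections \ref{sec:prelim}--\ref{sec:main} we replace the loops by the subspaces $T_v$. So graphs are simple, each $T_v$ has dimension at most two and is defined over $\K$, and $p$ is generic over $\K$. Flat sets and special graphs are taken with respect to $T$ unless another family is named. For a subgraph $O$ we write $\K_O$ for the field generated over $\K$ by the positions of its vertices. The space of motions of $O$ is defined over $\K_O$. We will often use the fact that a polynomial identity over $\K_O$ which is satisfied by $p_v$, for some $v\notin V(O)$, holds for every $x\in\R^d$ in place of $p_v$.

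A \emph{stress} of $G$ is a vector $\omega\in\R^E$ such that $\sum_w\omega_{vw}(p_v-p_w)\perp T_v$ for all $v$. If the stresses form a space of dimension $s$, then
\begin{equation}\label{eq:count}
f(G,T)=\sum_{v\in V}\dim T_v-|E|+s .
\end{equation}
A \emph{circuit} is a minimal graph with a nonzero stress. It is connected, its stress is unique up to a scalar and nowhere zero, and each of its vertices $v$ has degree at least $\dim T_v+1$. The stresses of any graph are spanned by those of its circuits.

A pair $vw$ is \emph{implied} if $(p_v-p_w)\cdot(u_v-u_w)=0$ for every motion $u$. The graph is \emph{closed} if every implied pair is an edge. We call $(G,T)$ \emph{reduced} if there is no vertex $v$ such that the velocities $u_v$ of all motions lie in a proper subspace of $T_v$ defined over $\K$. Subgraphs of a reduced graph are reduced, since motions restrict to motions.

For a subspace $Q$, a \emph{$Q$-field} is a map $\varphi(x)=Ax+\tau$ on $\R^d$, where $A$ is skew-symmetric with image in $Q$, and $\tau\in Q$. It depends only on the orthogonal projection $\pi_Q(x)$, and satisfies $(x-x')\cdot(\varphi(x)-\varphi(x'))=0$. If $P$ is a plane, then a $P$-field is determined by its values at two points with distinct projections.

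\begin{lem}\label{lem:field}
Let $y_i,u_i\in\R^d$, and let $\gamma_i$ be affine functions on $\R^d$ whose gradients span $Q$. If $\sum_i\gamma_i(x)(x-y_i)\cdot u_i=0$ for all $x$, then $\varphi(x)=\sum_i\gamma_i(x)u_i$ is a $Q$-field.
\end{lem}

\begin{proof}
Write $\varphi(x)=Ax+\tau$, so that $A$ vanishes on $Q^\perp$. The function $x\cdot\varphi(x)=\sum_i\gamma_i(x)\,y_i\cdot u_i$ is affine with gradient in $Q$. Hence $\tau\in Q$ and $A$ is skew-symmetric. Its image is $(\ker A)^\perp\subseteq Q$.
\end{proof}

\begin{lem}\label{lem:ext}
Let $S$ be a subspace of dimension $t\geq 1$, let $y_0,\dots,y_t$ have affinely independent projections to $S$, and let $u_0,\dots,u_t\in\R^d$. Suppose that for a dense set of points $x$ there is a vector $u\in S$ with $(x-y_i)\cdot(u-u_i)=0$ for all $i$. Then there is an $S$-field $\varphi$ with $\varphi(y_i)=u_i$ for all $i$, and $u=\varphi(x)$.
\end{lem}

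\begin{proof}
Let $\gamma_i(x)$ be the barycentric coordinates of $\pi_S(x)$ with respect to the points $\pi_S(y_i)$. Then $\sum_i\gamma_i(x)(x-y_i)\perp S$, so $\sum_i\gamma_i(x)(x-y_i)\cdot u_i=0$ and Lemma~\ref{lem:field} gives $\varphi$. The equations determine $u$, and $\varphi(x)$ satisfies them.
\end{proof}

\begin{lem}\label{lem:three}
Let $g_1,g_2,g_3$ be lines through the origin in a plane $P$. Let $y_1,y_2,y_3$ have projections to $P$ which are generic over a field of definition of $P$ and the lines. Then every $P$-field $\varphi$ with $\varphi(y_i)\in g_i$ for all $i$ is constant.
\end{lem}

\begin{proof}
Otherwise $\varphi$ is a rotation whose centre lies, for each $i$, on the line through $\pi_P(y_i)$ perpendicular to $g_i$. These three lines are not concurrent.
\end{proof}

The next lemma is a version of the familiar fact that the stress matrix of a generic framework annihilates its motions, see \cite{Con,GHT}.

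\begin{lem}\label{lem:hess}
If $\omega$ is the stress of a circuit and $u$ is a motion, then $\sum_w\omega_{vw}(u_v-u_w)=0$ for every vertex $v$.
\end{lem}

\begin{proof}
We may take $\omega$ to be a rational function of $p$. For fixed $u\in\bigoplus_vT_v$, the sum $\sum_{ab\in E}\omega_{ab}(p)\,(p_a-p_b)\cdot(u_a-u_b)$ vanishes identically in $p$. Differentiate with respect to $p_v$. At a placement for which $u$ is a motion, the terms involving derivatives of $\omega$ vanish.
\end{proof}

We now describe the stresses which appear in Theorem~\ref{thm:main}. A \emph{flat stress} on a flat set $X$ is a weighting $\omega$ of the pairs in $X$ with $\sum_w\omega_{vw}(p_v-p_w)\perp T(X)$ for all $v\in X$. These are the ordinary stresses of a generic complete framework in $T(X)$, so they form a space of dimension $\binom{|X|}{2}-\rho(X)$.

Each special graph also has a nowhere zero stress, which we call \emph{special}. For $K_5$ it is $\omega_{ab}=\alpha_a\alpha_b$, where $\alpha$ is the affine dependency of the projections of the five points to their three-dimensional space. For $K_{4,4}$ it is $\omega_{ab}=\alpha_a\beta_b$, where $\alpha$ and $\beta$ are the affine dependencies of the two sides, each projected to the plane of the opposite side (compare \cite{BR}).

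\begin{lem}\label{lem:lower}
Suppose that each $W_v$ is a subspace of $T_v$ defined over $\K$, and that $(\X,\Y)$ is a $W$-cover. Then $f(G,T)\geq f(G,W)\geq\sum_v\dim W_v-\val(\X,\Y)$.
\end{lem}

\begin{proof}
Let $H$ be the union of $G$, the members of $\Y$, and the complete graphs on the members of $\X$. Then $|E(H)|=|F|+\sum_X\binom{|X|}{2}$. Flat stresses on different members of $\X$ have disjoint supports. Each member of $\Y$ has an edge whose ends have distinct planes, and this edge lies in no flat set and in no other member of $\Y$. Hence $(H,W)$ has at least $\sum_X\big(\binom{|X|}{2}-\rho(X)\big)+|\Y|$ independent stresses. Now use \eqref{eq:count} and $f(G,T)\geq f(G,W)\geq f(H,W)$.
\end{proof}

\section{Four-regular circuits}

Vertices of small degree will be dealt with by Lemma~\ref{lem:ext}. This section treats the circuits which have none. We move one vertex and ask which motions of the rest of the graph allow a stress to persist. This approach is in the spirit of the analysis of vertices of degree five in \cite{CJT}.

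\begin{lem}\label{lem:regular}
Let $C$ be a closed, reduced, $4$-regular circuit such that every $T_v$ is a plane. Then $C$ is special.
\end{lem}

\begin{proof}
Suppose not, and let $C$ have $n$ vertices and stress $\omega$. By \eqref{eq:count}, $C$ has a nonzero motion $\dot p$, unique up to a scalar. As $C$ is reduced, any subspace defined over $\K$ which contains $\dot p_v$ contains $T_v$. No proper subgraph of $C$ has a nonzero stress, so $C$ has no $K_4$ on a flat set. It follows that
\begin{equation}\label{eq:notflat}
\text{$\dot p$ does not agree with a $T_v$-field on $N(v)+v$ for any vertex $v$,}
\end{equation}
since otherwise $N(v)+v$ would be flat and, as $C$ is closed, a clique.

Fix a vertex $v$ and put $P=T_v$, $\pi=\pi_P$ and $J=N(v)=\{1,2,3,4\}$. Let $U$ be the space of motions of $C-v$. It has dimension two by \eqref{eq:count}, and we regard $\dot p$ as a nonzero element of $U$. A member of $U$ which agrees with a $P$-field on $J$ extends to a motion of $C$, so is zero by \eqref{eq:notflat}. Moreover,
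\begin{equation}\label{eq:moves}
\text{$\dot p$ lies in no proper subspace of $U$ defined over $\K_{C-v}$.}
\end{equation}
Indeed, a vector spanning such a subspace would extend to $v$ for every generic position of $v$. Lemma~\ref{lem:ext}, applied to $\{1,2,3\}$ and $\{1,2,4\}$, would then make it agree with a $P$-field on $J$.

For $\gamma\in\R^J$, let $L_\gamma(x)$ be the linear form $u\mapsto\sum_w\gamma_w(x-p_w)\cdot u_w$ on $U$. If $\sum_w\gamma_w\pi(p_v-p_w)=0$, then $L_\gamma(p_v)$ annihilates $\dot p$. If in addition $L_\gamma(p_v)=0$, then $\gamma$ extends to a stress of $C$, and so is proportional to $(\omega_{vw})_{w\in J}$. Let $\alpha$ be the affine dependency of the points $\pi(p_w)$, $w\in J$. We say that $v$ has \emph{type I} if $L_\alpha(x)=0$ for all $x$, and \emph{type II} otherwise. At a vertex of type I, $(\omega_{vw})_w$ is proportional to $\alpha$.

Suppose that $v$ has type II. Let $\beta(x)\in\R^J$ consist of the barycentric coordinates of $\pi(x)$ with respect to $\pi(p_1),\pi(p_2),\pi(p_3)$, followed by a zero. In a basis of $U$ defined over $\K_{C-v}$, write $L_\alpha(x)=(A_1,A_2)$ and $L_{\beta(x)}(x)=(B_1,B_2)$. The $A_i$ are polynomials in $x$ of degree at most one, and the $B_i$ have degree at most two. Both forms annihilate $\dot p$ when $x=p_v$, so $A_1B_2=A_2B_1$. By \eqref{eq:moves}, $A_1$ and $A_2$ are linearly independent, and hence coprime. Thus $B_i=\lambda A_i$ for an affine function $\lambda$. The affine map $\gamma(x)=\beta(x)-\lambda(x)\alpha$ satisfies
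\begin{equation}\label{eq:gamma}
\sum_w\gamma_w(x)=1,\quad \sum_w\gamma_w(x)\pi(p_w)=\pi(x),\quad \sum_w\gamma_w(x)(x-p_w)\cdot u_w=0
\end{equation}
for all $x\in\R^d$ and $u\in U$, and $(\omega_{vw})_w$ is proportional to $\gamma(p_v)$. The gradients of the $\gamma_w$ span a subspace $Q\supseteq P$ of dimension two or three. By Lemma~\ref{lem:field}, $\varphi_u=\sum_w\gamma_wu_w$ is a $Q$-field for each $u\in U$. Put $\varphi=\varphi_{\dot p}$. Lemma~\ref{lem:hess} gives $\dot p_v=\varphi(p_v)$.

\claim{1}{$Q=P$.}

Suppose that $\dim Q=3$, and let $n_v\in Q$ be normal to $P$. Then $\gamma$ maps onto the hyperplane $\sum_w\gamma_w=1$, so for each $w\in J$ there is a point $x_w$ at which $\gamma$ is the $w$-th unit vector. By \eqref{eq:gamma}, for all $u\in U$,
\[
u_w=\varphi_u(x_w)\in Q,\qquad \pi(x_w)=\pi(p_w),\qquad (x_w-p_w)\cdot u_w=0 .
\]
If $T_w\neq P$, then $n_v\cdot \dot p_w\neq 0$, so $x_w-p_w\perp Q$ and $u_w=\varphi_u(p_w)$. The affine function $n_v\cdot\varphi(x)$ depends only on $\pi(x)$. It vanishes at $p_v$, and at $p_w$ whenever $T_w=P$. If there were two such $w$ it would vanish identically, and $\varphi$ would be a $P$-field contradicting \eqref{eq:notflat}. So we may assume that $T_1,T_2,T_3\neq P$. Then $\dot p$ agrees with $\varphi$ on $Y=\{v,1,2,3\}$, and $Y$ is a clique.

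We next show that $Q$ is defined over $\K$. The values $u_1,u_2,u_3$ determine $\varphi_u$, and hence $u$. Suppose that, for $w=1,2,3$, the vectors $u_w$ with $u\in U$ all lie in a line $g_w\subset T_w$. Then the three edge equations of the triangle $123$ have rank at most one on $g_1\oplus g_2\oplus g_3$. Their matrix has a zero in each row. It has no zero column, because the two edge directions at $w$ have independent projections to $T_w$. No matrix of rank at most one has these properties. Hence $T_w\subset Q$ for some $w\leq 3$, and $Q=P+T_w$. It follows that $T_i\subset Q$ for all $i\in Y$.

Write $\varphi(x)=Ax+\tau$. For $i\in Y$, let $n_i\in Q$ be normal to $T_i$, and let $i'$ be the neighbour of $i$ outside $Y$. The projection of $\sum_w\omega_{iw}(p_i-p_w)$ to $Q$ has the form $\omega_{ii'}h_in_i$. Lemma~\ref{lem:hess} at $i$ now gives
\[
\dot p_{i'}=\varphi(p_{i'})+h_iAn_i .
\]
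Since $n_i\cdot\varphi(p_i)=0$, the equation of the edge $ii'$ becomes $h_i\,n_i\cdot\varphi(p_{i'})=0$. If some $h_i$ is zero, then $Y+i'$ is a clique and $T_{i'}\subset Q$, so $C$ is a special $K_5$. Therefore $n_i\cdot\varphi(p_{i'})=0$ for all $i\in Y$.

The $Q$-fields $\psi$ with $n_v\cdot\psi(p_{v'})=n_1\cdot\psi(p_{1'})=0$ form a space of dimension four which does not depend on the positions of the vertices in $Y$. Impose the four conditions $n_i\cdot\psi(p_i)=0$, $i\in Y$, one at a time. By genericity, each of them lowers the dimension unless $n_i\cdot\psi$ is identically zero for all the remaining $\psi$. As $\varphi\neq 0$ satisfies all the conditions, it takes its values in some $T_i$. Then $T_j=T_i$ for all $j\in Y$, contradicting $T_1\neq P$. This proves Claim 1.

\medskip
The values of $\gamma$ therefore span a hyperplane $\mu^\perp$ of $\R^J$, where $\mu$ is defined over $\K_{C-v}$. Let $J_1$ be the support of $\mu$ and $J_0=J\setminus J_1$. We have $\sum_w\mu_w\omega_{vw}=0$, so $|J_1|\geq 2$. Since $\varphi_u$ is a $P$-field, $\sum_w\gamma_w(x)(u_w-\varphi_u(p_w))=0$ for all $x$. Hence there is a linear map $z:U\to\R^d$ with
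\begin{equation}\label{eq:z}
u_w=\varphi_u(p_w)+\mu_wz(u)\qquad(w\in J).
\end{equation}
This map is injective, because no nonzero member of $U$ agrees with a $P$-field on $J$. Substituting \eqref{eq:z} in \eqref{eq:gamma} shows that the vector $(\mu_w\,p_w\cdot z(u))_w$ is a multiple of $\mu$. Together with the equations of the edges at $v$, this gives
\begin{equation}\label{eq:perp}
z(u)\perp p_w-p_{w'},\qquad z(\dot p)\perp p_v-p_w\qquad(u\in U,\ w,w'\in J_1).
\end{equation}
Thus $J_0+v$ and $J_1+v$ are cliques, and $T_w=P$ for $w\in J_0$. For $w\in J_1$, the plane $z(U)$ lies in $P+T_w$ and is orthogonal to $|J_1|-1$ generic vectors. So $\dim(P+T_w)\geq|J_1|+1$. In particular $T_w\neq P$ for $w\in J_1$, and $|J_1|\leq 3$. When $\dim(P+T_w)=4$, we write $\Pi_w$ for the projection of $P\oplus T_w$ onto $P$ along $T_w$. In this case \eqref{eq:z} gives
\begin{equation}\label{eq:Pi}
\varphi(p_w)=-\mu_w\Pi_wz(\dot p).
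\end{equation}

\claim{2}{$|J_1|\neq 3$.}

Suppose that $J_1=\{1,2,3\}$, so $P\cap T_w=\{0\}$ for $w\in J_1$. By \eqref{eq:perp}, $z(\dot p)$ is the normal to the hyperplane of $P\oplus T_1$ through the projections of $p_v,p_1,p_2,p_3$. These four points are generic points on a generic hyperplane, and this hyperplane projects onto $P$. Hence $\pi(p_1),\pi(p_2),\pi(p_3)$ are generic over the field of definition of the line $\R z(\dot p)$. By \eqref{eq:Pi} and Lemma~\ref{lem:three}, $\varphi$ is constant. By \eqref{eq:moves}, so is every $\varphi_u$. It follows that $u_2-u_4=\mu_2z(u)$, and so
\begin{equation}\label{eq:virtual}
(p_2-p_1)\cdot(u_2-u_4)=(p_2-p_3)\cdot(u_2-u_4)=0\qquad(u\in U).
\end{equation}

Let $O=C-\{v,1,2,3\}$. It has $n-4$ vertices and $2n-10$ edges, so its motions form a space of dimension two. If $u\in U$ vanishes on $O$, then $u_2=0$ by \eqref{eq:virtual}, so $z(u)=0$ and $u=0$. Hence every motion $u$ of $O$ extends to a member of $U$. Let $b$ be the neighbour of $2$ in $O$. By \eqref{eq:virtual} and the genericity of $p_2$, Lemma~\ref{lem:ext} applies with $S=T_2$, the points $p_1,p_3,p_b$ and the vectors $u_4,u_4,u_b$. It shows that $u_4\in T_2\cap P=\{0\}$. Thus $\dot p_4=0$, a contradiction.

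\claim{3}{$|J_1|\neq 2$.}

Suppose that $J_1=\{1,2\}$. Then $B=\{v,3,4\}$ is a triangle with $T_i=P$ for all $i\in B$. Let $O=C-B$, and let $a_i,b_i$ be the neighbours of $i\in B$ in $O$. The space $U_O$ of motions of $O$ has dimension three. Each of its members extends uniquely to $3$ and $4$ using their edges to $O$. The edge $34$ then identifies $U$ with a plane in $U_O$.

We first show that the ratio $\mu_1:\mu_2$ is defined over $\K_O$. Suppose not, and let $\nu:\R^d\to\R^d/P$ be the quotient map. We have $\nu(\dot p_1)\neq 0$, and $\mu_2\nu(u_1)=\mu_1\nu(u_2)$ on $U$. This equation cannot hold on all of $U_O$, so $U$ is exactly its solution set. A second generic choice of $p_3,p_4$ gives a different ratio and a second plane $U'\subset U_O$. On the nonzero space $U\cap U'$ we have $\nu(u_1)=\nu(u_2)=0$. Hence some nonzero $u\in U_O$ defined over $\K_O$ has $\nu(u_1)=\nu(u_2)=0$, and it belongs to $U$. By Lemma~\ref{lem:ext} with $x=p_3$, it agrees with a $P$-field on $\{3,4,a_3,b_3\}$. This field is $\varphi_u$. It is determined by $u_{a_3}$ and $u_{b_3}$, so is defined over $\K_O$. By \eqref{eq:z}, the nonzero vectors $\mu_1z(u)$ and $\mu_2z(u)$ are defined over $\K_O$, a contradiction.

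The same applies to any $i\in B$ of type II, since its set $J_0$ must be $B-i$. Write $\hat p_w=(1,\pi(p_w))$, and use square brackets for $3\times 3$ determinants. For $i\in B$ of type II, we have shown that $\omega_{ia_i}\hat p_{a_i}+\omega_{ib_i}\hat p_{b_i}$ is a multiple of a vector $y_i$ defined over $\K_O$. If $B=\{i,j,l\}$, then the equilibrium at $i$ gives
\[
\frac{\omega_{ij}}{\omega_{il}}=-\frac{[\hat p_l,\hat p_{a_i},\hat p_{b_i}]}{[\hat p_j,\hat p_{a_i},\hat p_{b_i}]}\quad\text{(type I)},\qquad
\frac{\omega_{ij}}{\omega_{il}}=-\frac{[\hat p_i,\hat p_l,y_i]}{[\hat p_i,\hat p_j,y_i]}\quad\text{(type II)}.
\]
The product of these ratios around $B$ is $1$. As a polynomial over $\K_O$, the factor $[\hat p_v,\hat p_3,y_v]$ is irreducible, involves both $p_v$ and $p_3$, and determines $y_v$ up to a scalar. It can cancel only if $3$ has type II and $y_3$ is a multiple of $y_v$. The same holds for $4$.

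Thus the three projective lines $\hat p_{a_i}\hat p_{b_i}$ have a common point $y_v$, which is none of the points $\hat p_{a_i},\hat p_{b_i}$. By genericity, any two of the pairs $\{a_i,b_i\}$ are equal or disjoint, and some two are equal. Relabelling $B$, we may assume that $\{a_3,b_3\}=\{1,2\}$. Put $z=z(\dot p)$ and $\delta=p_1-p_2$. Then $z$ is orthogonal to $\delta$, $p_v-p_1$ and $p_3-p_1$. So $P+T_1$ and $P+T_2$ have dimension four, and the line $\R z$ is defined over $\K(p_v,p_1,p_2,p_3)$. Also $4$ is not adjacent to $1$, as otherwise $z$ would be orthogonal to a fourth generic vector. By \eqref{eq:Pi},
\[
\mu_1\,\delta\cdot\Pi_1z=\mu_2\,\delta\cdot\Pi_2z .
\]
The forms $\delta\cdot\Pi_1(\,\cdot\,)$ and $\delta\cdot(\,\cdot\,)$ are independent on $P\oplus T_1$, and $p_v,p_3$ are generic, so $\delta\cdot\Pi_1z\neq 0$. Hence $\mu_1:\mu_2$, and with it the point $y_v$, is defined over $\K(p_v,p_1,p_2,p_3)$. But $y_v$ is the intersection of the lines $\hat p_1\hat p_2$ and $\hat p_{a_4}\hat p_{b_4}$, which varies with $p_{a_4}$. This proves Claim 3.

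\medskip
We conclude that every vertex has type I. For a plane $P$ and a triple $S$ of vertices, let $\Delta(P,S)$ be the signed area of the projection of $S$ to $P$. These are irreducible polynomials in $p$, and different pairs $(P,S)$ give non-proportional polynomials. For each vertex $v$ there is a rational function $c_v$ such that $\omega_{vw}=\pm c_v\Delta(T_v,N(v)-w)$ for all $w\in N(v)$.

Fix an edge $vw$, put $S=N(v)-w$, and let
\[
\Sigma=\Sigma(v,w)=\{b:\ T_b=T_v,\ S\subset N(b)\}.
\]
For $b\in\Sigma$, let $e_b$ be the edge at $b$ which does not go to $S$. Define the \emph{order} of an edge $e$ to be the order of vanishing of $\omega_e$ along $\Delta(T_v,S)=0$. At a vertex outside $\Sigma$, all four edges have the same order. At $b\in\Sigma$, the three edges to $S$ have the same order and $e_b$ has order one greater. Let $D$ be the component containing $S\cup\Sigma$ after the edges $e_b$ are deleted. All edges of $D$ have the same order. Hence each $e_b$ either joins two vertices of $\Sigma$ or leaves $D$, and no other edge leaves $D$. Edge cuts in a $4$-regular graph are even, so $|\Sigma|$ is even. In particular $\Sigma(v,w)\neq\{v\}$, for every edge $vw$.

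For $s\in S$, choose $b_s\in\Sigma(v,s)-v$. It is adjacent to $w$ and to both vertices of $S-s$. If $w\in\Sigma$, then $N(w)=S+v$, so $b_s=s$ for each $s$ and $S+v$ is a flat $K_4$. Hence $w\notin \Sigma$, and so $w\notin D$. All neighbours of $S$ lie in $D$, so $b_s\in D$. The edge $b_sw$ leaves $D$, so $b_s\in\Sigma$ and $N(b_s)=N(v)$. Thus every vertex shares its neighbourhood with some other vertex.

The vertex which shares the neighbourhood of $w$ is adjacent to $v$, so lies in $S$. Therefore $N(w)\subseteq D$, and so $N(w)\subseteq\Sigma$. It follows that $C\cong K_{4,4}$ and that $T$ is constant on $N(w)$. By symmetry $T$ is constant on the other side as well. The two planes differ, since otherwise $C$ would have three independent motions. So $C$ is special, and this contradiction completes the proof.
\end{proof}

\section{Linearly constrained rigidity}\label{sec:main}

We can now describe all the stresses of a closed reduced graph.

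\begin{lem}\label{lem:gen}
Let $H$ be closed and reduced. Then the stresses of $H$ are spanned by the flat stresses on its flat cliques and the stresses of its special circuits.
\end{lem}

\begin{proof}
Call a circuit of $H$ \emph{bad} if its stress is not in this span, and suppose that $C$ is a bad circuit with as few vertices as possible. Put $t_v=\dim T_v$. If $t_v=0$ throughout $C$, then $C$ is a single edge with a flat stress. So $C$ has a nonzero motion, and $|E(C)|\leq\sum_{v\in V(C)}t_v$ by \eqref{eq:count}.

Suppose that some vertex $v$ with $t_v\geq 1$ has degree $t_v+1$ in $C$. Since $C$ is a circuit, every motion of $C-v$ extends to $v$. By Lemma~\ref{lem:ext}, the extension agrees with a $T_v$-field on $X=N_C(v)+v$. As $H$ is reduced and closed, $X$ is a flat clique of $H$ with $T(X)=T_v$. It carries a flat stress which agrees with the stress of $C$ on the edges at $v$. The difference of these two stresses is supported on $V(C)-v$, so is a combination of stresses of circuits which are not bad. This is a contradiction.

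Hence every vertex of $C$ has degree at least $2t_v$, with strict inequality when $t_v\leq 1$. The edge count now shows that $C$ is $4$-regular and that $t_v=2$ throughout $C$. This holds for every bad circuit with $|V(C)|$ vertices.

Suppose that $C$ implies a pair $e\notin E(C)$. Then $e\in E(H)$, and the stresses of $C+e$ form a space of dimension two. For each edge $g$ of $C$, the graph $C+e-g$ contains a unique circuit $C_g$, and $e\in E(C_g)$. If $h\neq e$ is an edge of $C_g$, then the stresses of $C_g$ and $C_h$ span the stresses of $C+e$. Neither circuit is $4$-regular on $V(C)$, because a $4$-regular graph cannot be obtained from $C$ by exchanging one edge for $e$. So neither is bad, a contradiction. Thus $C$ is closed. By Lemma~\ref{lem:regular} it is special, which is again a contradiction.
\end{proof}

The next two lemmas show that these generators fit together to form a cover.

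\begin{lem}\label{lem:flat}
Let $X$ be a flat clique in a closed reduced graph $H$, and put $S=T(X)$.
\begin{enumerate}
\item[(a)] $T_a+T_b=S$ for all distinct $a,b\in X$.
\item[(b)] If $\dim S=2$, then at most two vertices $a\in X$ have $T_a\neq S$.
\item[(c)] If $X'$ is a flat clique with $|X\cap X'|\geq 2$, then $X\cup X'$ is a flat clique and $T(X')=S$.
\end{enumerate}
\end{lem}

\begin{proof}
A generic complete framework is infinitesimally rigid, so each motion of $H$ agrees with an $S$-field on $X$. If $T_a+T_b\neq S$, then this field is constant by genericity. Its value lies in $T_a$, so $S\subseteq T_a$ because $H$ is reduced. This contradiction proves (a). Part (b) follows in the same way from Lemma~\ref{lem:three}. In (c), we have $T(X')=S$ by (a). For each motion, the $S$-fields on $X$ and $X'$ agree at two points, so they coincide and every pair in $X\cup X'$ is implied.
\end{proof}

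\begin{lem}\label{lem:special}
Distinct special circuits $Y,Y'$ in a reduced graph $H$ are edge-disjoint.
\end{lem}

\begin{proof}
Suppose that they share an edge $ab$. A special graph is determined by its vertex set, so we may choose $c\in V(Y)\setminus V(Y')$. By \eqref{eq:count}, each of $Y,Y'$ has a unique nonzero motion up to a scalar. Some motion of $H$ is nonzero at $a$, and it restricts to both of these. So the values at $a$ and $b$ of the motion of $Y$ can be chosen independently of $p_c$.

We claim that a motion $u$ of $Y-c$ with $u_a=u_b=0$ is zero. This is clear for $K_5$. For $K_{4,4}$, let $Y-c$ have sides $\{a,a',a''\}$ and $\{b,b_1,b_2,b_3\}$, interchanging $a$ and $b$ if necessary. The edges at $b$ leave two dimensions for $(u_{a'},u_{a''})$. By Lemma~\ref{lem:ext}, adding the vertices $b_j$ one at a time lowers this dimension at each step, unless all remaining solutions have $u_{a'},u_{a''}\in T_a\cap T_b$. In that case the edges at $b$ force $u_{a'}=u_{a''}=0$. So $u$ vanishes at $a,a',a''$, and hence everywhere.

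It follows that the restriction to $Y-c$ of the motion of $Y$ does not depend on $p_c$. By Lemma~\ref{lem:ext}, it takes values in $T_c$ at every neighbour of $c$. Then all these neighbours have the plane $T_c$, which is false in a special graph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:lower}, it suffices to find $W$ and a cover which give equality. Let $W_v$ be the smallest subspace defined over $\K$ which contains $u_v$ for every motion $u$ of $(G,T)$. Let $H$ be the graph of all implied pairs. Then $(H,W)$ is closed and reduced, and has the same motions as $(G,T)$. Working with respect to $W$, let $\X$ be the family of maximal flat cliques of $H$, and $\Y$ the family of its special circuits. By Lemmas \ref{lem:flat}(c) and \ref{lem:special}, $(\X,\Y)$ is a $W$-cover. By Lemmas \ref{lem:gen} and \ref{lem:flat}(c), the stresses of $(H,W)$ form a space of dimension at most $\sum_X\big(\binom{|X|}{2}-\rho(X)\big)+|\Y|$. Since $|E(H)|\geq|F|+\sum_X\binom{|X|}{2}$, equation \eqref{eq:count} gives
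\[
f(G,T)=f(H,W)\leq\sum_v\dim W_v-\val(\X,\Y).
\]

It remains to check that $W$ has the stated form. If not, then some $W_v$ is a line $g$ such that every $T_w$ containing $g$ is equal to the plane $T_v$. Choose another line $g'\subset T_v$ defined over $\K$, and obtain $W'$ from $W$ by replacing every occurrence of $g$ by $g'$. Delete from $\X$ the sets $X$ with $|X|=\dim W(X)=2$, which does not increase the value. By Lemma~\ref{lem:flat}, if a remaining set $X$ contains a vertex with subspace $g$, then either all its vertices have subspace $g$, or $W(X)=T_w$ for some $w\in X$ and so $W(X)=T_v$. Hence we have a $W'$-cover of no greater value, and $f(G,W')\geq f(G,T)$ by Lemma~\ref{lem:lower}. So every motion of $(G,T)$ is a motion of $(G,W')$ and has $u_v\in g'$. This contradicts $W_v=g$.
\end{proof}

As an application, the generic counts of \cite{CGJN,JNT} for planes remain valid under an explicit general position hypothesis. In $\R^3$ it holds whenever any three normals are linearly independent.

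\begin{cor}
Suppose that the $T_v$ are distinct planes, no three of which contain a common line. Then $G$ has no nonzero stress if and only if every $X\subseteq V$ induces at most $2|X|$ edges and $G$ contains no special $K_5$.
\end{cor}

\begin{proof}
Necessity is clear. For sufficiency, take $W$, $\X$ and $\Y$ from the proof of Theorem~\ref{thm:main}, and let $Z=\{v:W_v=\{0\}\}$. By Lemma~\ref{lem:flat}, each $X\in\X$ with $X\not\subseteq Z$ has $|X|\leq\dim W(X)+1$, so $\rho(X)=\binom{|X|}{2}$. Each member of $\Y$ is a $K_5$ and so has an edge outside $E$. Also $Z$ induces at most $2|Z|$ edges of $G$. Hence $\val(\X,\Y)\geq|E|-2|Z|$ and $f(G,T)\leq 2|V|-|E|$. Now apply \eqref{eq:count}.
\end{proof}

\section{Global rigidity}

We return to looped simple graphs and generic pairs $(p,q)$, with no restriction on the number of loops. Jackson, Nixon and Tanigawa \cite{JNT} observed that a vertex with a redundant loop is fixed by every infinitesimal motion. The following lemma is the global form of this fact. Its proof adapts an idea of Connelly \cite{Con}, the new point being to differentiate with respect to the normal.

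\begin{lem}\label{lem:pin}
Let $(G,p,q)$ be generic in $\R^d$, and let $\ell$ be a loop at $v$ such that $\rank R(G-\ell,p,q)=\rank R(G,p,q)$. Then $p'_v=p_v$ for every equivalent framework $(G,p',q)$.
\end{lem}

\begin{proof}
Consider the polynomial map $M$ which sends $(p,q)$ to the list consisting of the coordinates of $q$, the squared edge lengths, and the numbers $b_k=q_k\cdot p_w$ for each loop $k$ at each vertex $w$. By hypothesis, the differential of $b_\ell$ at $(p,q)$ lies in the span of the differentials of the other coordinates of $M$. By the Jacobian criterion, $b_\ell$ is algebraic over the field generated by these coordinates. Clearing denominators in its minimal polynomial gives a polynomial $\Phi$ over $\bQ$ such that $\Phi\circ M=0$ identically and $\partial\Phi/\partial b_\ell$ is nonzero at $y=M(p,q)$. We have $M(p',q)=y$ as well. Differentiating the identity $\Phi\circ M=0$ with respect to $q_\ell$ at $(p,q)$ and at $(p',q)$ gives
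\[
\nabla_{q_\ell}\Phi(y)+\frac{\partial\Phi}{\partial b_\ell}(y)\,p_v=0=\nabla_{q_\ell}\Phi(y)+\frac{\partial\Phi}{\partial b_\ell}(y)\,p'_v .
\]
Hence $p'_v=p_v$.
\end{proof}

We also need the Hendrickson-type necessary condition of \cite{GJN}: if a generic linearly constrained framework in $\R^d$ is globally rigid, then each component of its graph is redundantly rigid or is a single vertex with at least $d$ loops.

\begin{thm}\label{thm:global}
Let $(G,p,q)$ be generic in $\R^d$, where $d\geq 2$ and $G$ is connected with at least two vertices. Let $Z$ be the set of vertices incident with a loop, and let $G^*$ be obtained from $G-L$ by making $Z$ a clique. Then $(G,p,q)$ is globally rigid if and only if $G$ is redundantly rigid and either
\begin{enumerate}
\item[(a)] $Z=V$, or
\item[(b)] $|Z|\geq d+1$ and the bar-joint framework $(G^*,p)$ is globally rigid.
\end{enumerate}
\end{thm}

\begin{proof}
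By the necessary condition above, we may assume that $G$ is redundantly rigid. Lemma~\ref{lem:pin} then shows that the equivalent frameworks are exactly those which have the same edge lengths and agree with $p$ on $Z$. This settles the case $Z=V$. If $Z\neq V$ and $|Z|\leq d$, we obtain a second such framework by reflecting in a hyperplane which contains $p(Z)$ but not $p(V)$. Suppose that $|Z|\geq d+1$. Then each realisation of $G^*$ with the same edge lengths as $p$ is congruent to exactly one which agrees with $p$ on $Z$. So $(G,p,q)$ is globally rigid if and only if $(G^*,p)$ is.
\end{proof}

A framework is globally rigid if and only if its components are, and a single vertex is globally rigid if and only if it has at least $d$ loops. Global rigidity of generic bar-joint frameworks depends only on the graph \cite{GHT}. We therefore obtain the following.

\begin{cor}
For every $d\geq 2$, the global rigidity of a generic linearly constrained framework in $\R^d$ depends only on its looped graph. The conclusion of Conjecture~\ref{con:global} holds whenever each vertex is incident with at least one loop.
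\end{cor}

\section{Open questions}

Three problems are suggested by Theorem~\ref{thm:main}.
\\[1mm]
1. The theorem gives a good characterisation but not an algorithm. Can $f(G,T)$ be computed in deterministic polynomial time? The difficulty is to find the subspaces $W_v$.
\\[1mm]
2. Our planes have arbitrary directions, but they pass through generic points. If the affine planes themselves are prescribed, then $p$ is generic only within them and Lemma~\ref{lem:ext} no longer applies. It would be interesting to characterise rigidity in this model, as was done for lines in \cite{CMMNT}.
\\[1mm]
3. Lemma~\ref{lem:pin} depends on the genericity of $q$. Which graphs are globally rigid for a given family of planes? When all the planes are parallel, this is the global rigidity problem for linearly constrained frameworks in $\R^2$.

\end{document}
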